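\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[a4paper,margin=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\OP}{\mathcal{OP}}
\newcommand{\bfm}{\mathbf{m}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\uX}{\underline{X}}
\newcommand{\ui}{\underline{i}}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\asc}{asc}

\title[Mixed cumulants and the Campbell-Baker-Hausdorff series]
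{Mixed Cumulants and the Campbell-Baker-Hausdorff Series: a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hasebe and Lehner constructed cumulants for spreadability systems and
characterized independence by an expansion of mixed cumulants whose coefficients
are those of the Campbell-Baker-Hausdorff series. We give a short and
self-contained proof of their theorem. In a finite-dimensional algebra spanned by
ordered set partitions the cumulants are the logarithm of the moments, and passing
to independent copies is an endomorphism which turns the moments into a product of
exponentials. Equal factors yield extensivity, and factors with disjoint supports
yield the mixed cumulants. In particular the two occurrences of the Goldberg
coefficients in their work have a common proof, which answers a question of theirs.
\end{abstract}

\maketitle
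\tableofcontents

\section{Introduction}

\subsection{Background: independence and mixed cumulants}
In classical and free probability, and more generally in Lehner's exchangeability
systems \cite{L04}, independence is detected by the rule
\begin{equation}\label{V}
K_n(X_1,\dots,X_n)=0
\quad\text{if the arguments fall into two independent families.}\tag{V}
\end{equation}
This rule fails for monotone independence, where the order of the variables
matters. Hasebe and Saigo \cite{HS11} showed that cumulants can still be singled
out by their behaviour on sums $N.X=X^{(1)}+\dots+X^{(N)}$ of independent copies.

Hasebe and Lehner \cite{HL} combined the two theories in the framework of
\emph{spreadability systems}. Here the cumulants $K_\pi$ are indexed by ordered set
partitions, and the required behaviour is \emph{extensivity},
\begin{equation}\label{E}
K_\pi(N.X_1,\dots,N.X_n)=N^{|\pi|}K_\pi(X_1,\dots,X_n).\tag{E}
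\end{equation}
Their main theorem replaces \eqref{V} by an expansion of mixed cumulants into
cumulants of finer partitions. The coefficients are given by the integrals which
Goldberg \cite{G56} found for the coefficients $h(v)$ of the
Campbell-Baker-Hausdorff series
\begin{equation}\label{eq:H}
H(a_1,\dots,a_N)=\log(e^{a_1}\cdots e^{a_N})
=\sum_{v=v_1\cdots v_s}h(v)\,a_{v_1}\cdots a_{v_s}.
\end{equation}

\subsection{Main objectives of the present paper}
Our first aim is a simpler proof of this theorem in its full generality, including
the construction of the cumulants and the evaluation of the coefficients. The proof
in \cite{HL} determines the intervals of the poset of ordered set partitions and
develops a Fa\`a di Bruno formula for its incidence algebra. It obtains \eqref{E}
from an iterated dot operation, and it finds the coefficients by two successive
summations over subposets. Lehner, Novelli and Thibon \cite{LNT} gave conceptual
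proofs, and $t$-analogues, of most identities of \cite{HL} through the action of
the Eulerian idempotents on the Hopf algebra $\mathbf{WQSym}^*$. The proof below
needs no incidence algebra, no coproduct and no symmetric functions. It uses only
that algebra homomorphisms commute with $\exp$ and $\log$, together with one count
of the ways to cut a word. No result is quoted without proof.

Our second aim is to explain why the series \eqref{eq:H} appears. In \cite{HL} the
same integrals are computed twice, once for mixed cumulants and once for $H$, and
the first problem in \cite[Section~8]{HL} asks for a unified proof. We show, before
any coefficient is computed, that the mixed cumulants are the components of $H$
evaluated at suitable arguments.

Several ingredients are known. Concatenation of ordered set partitions is the
product in the twisted descent algebra of Patras and Schocker \cite{PS06} and in
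the Hopf monoid of set compositions of Aguiar and Mahajan \cite{AM13}. The bases
$\bfm_\pi$ and $\bfk_\pi$ below are the $\mathsf H$- and $\mathsf Q$-bases of
\cite{AM13}, where exponentials, logarithms and powers of such series are also
studied. The multiplicativity in Lemma~\ref{lem:key} is an elementary analogue of
the splitting formula for noncommutative symmetric functions \cite{GKLLRT}. Viewing
moments as a linear form on ordered set partitions is the starting point of
\cite{LNT}. For associative universal products, Manzel and Sch\"urmann \cite{MS17}
expressed the cumulants of a convolution through $H$; a general spreadability
system need not come from such a product. Finally, Goldberg's formula is classical
(see \cite[Theorem~3.11]{R93} and \cite[Section~9]{FPT}), and we claim no novelty
for the count by which we prove it. Our contribution is to derive the whole theorem
from the single identity \eqref{eq:key}.

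\subsection{Main results and structure of the paper}
The notation for ordered set partitions and words is collected in
Appendix~\ref{app}, and Section~\ref{sec:def} recalls the definitions of \cite{HL}.

In Section~\ref{sec:cum} we introduce an element $\bfm$ which encodes the moments,
and we define the cumulants by $\bfk=\log\bfm$. Replacing the variables by sums of
their copies is an algebra endomorphism $D$, and
\begin{equation}\label{eq:key}
D\bfm=\bfm_{\subseteq E_1}\cdots\bfm_{\subseteq E_N},
\qquad\text{hence}\qquad
D\bfk=H(\bfk_{\subseteq E_1},\dots,\bfk_{\subseteq E_N}).
\end{equation}
Here $E_i$ is the set of positions at which the $i$th copy is used, and the
subscript denotes truncation to that set. The case of \emph{equal} sets $E_i$ gives
the existence of extensive cumulants (Theorem~\ref{thm:cum}).

In Section~\ref{sec:mixed} the case of \emph{disjoint} sets gives the main theorem
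(Theorem~\ref{thm:main}). Subalgebras $\cA_i$ are independent precisely when
\begin{equation}\label{eq:main}
K_\pi(X_1,\dots,X_n)=\sum_{\tau\le\pi}
g(\tau,\kappa(i_1,\dots,i_n),\pi)\,K_\tau(X_1,\dots,X_n)
\end{equation}
for all $\pi$ and all $X_l\in\cA_{i_l}$, where each nonzero $g$ is a product of
numbers $h(v)$. For a word $v$ with level runs of lengths $q_1,\dots,q_r$ we then
prove that
\begin{equation}\label{eq:goldberg}
h(v)=\frac1{q_1!\cdots q_r!}\int_{-1}^0x^{\des v}(1+x)^{\asc v}
\prod_{j=1}^rG_{q_j}(x)\,dx,
\qquad G_q(x)=\sum_{k=1}^qk!\,S(q,k)\,x^{k-1},
\end{equation}
where the $S(q,k)$ are the Stirling numbers of the second kind.

In Section~\ref{sec:cbh} we recover the remaining assertion of \cite{HL} about $H$,
namely that it is itself a sum of cumulants (Theorem~\ref{thm:cbh}). We do not
revisit the applications in \cite{HL} to particular notions of independence,
differential equations and limit theorems.

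\section{Spreadability systems and independence}\label{sec:def}

Let $\cA$ and $\cB$ be complex algebras and let $\varphi\colon\cA\to\cB$ be linear.
We write $\uX=(X_1,\dots,X_n)\in\cA^n$ and $\ui=(i_1,\dots,i_n)\in\N^n$.

\begin{definition}
A \emph{spreadability system} $\cS$ for $(\cA,\varphi)$ consists of an algebra
$\cU$, a linear map $\tilde\varphi\colon\cU\to\cB$ and homomorphisms
$X\mapsto X^{(i)}$ from $\cA$ to $\cU$, $i\in\N$, subject to two conditions. First,
$\tilde\varphi(X^{(i)})=\varphi(X)$. Second,
$\tilde\varphi(X_1^{(i_1)}\cdots X_n^{(i_n)})$ depends on $\ui$ only through the
kernel $\pi=\kappa(\ui)$. This value is denoted by $\varphi_\pi(\uX)$.
\end{definition}

\begin{definition}
Subalgebras $(\cA_i)_{i\in I}$ of $\cA$, where $I\subseteq\N$, are
\emph{$\cS$-independent} if $\varphi_\pi(\uX)=\varphi_{\pi\curlywedge\kappa(\ui)}(\uX)$
for all $n$, all $\ui\in I^n$, all $X_l\in\cA_{i_l}$ and all $\pi\in\OP_n$.
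\end{definition}

For a finite set $I\subseteq\N$ let $\delta_IX$ stand for the formal sum of the
copies $X^{(i)}$, $i\in I$. Thus $X^{(i)}=\delta_{\{i\}}X$ and $N.X=\delta_{[N]}X$.
As in \cite{HL}, moments of such arguments are defined by
\begin{equation}\label{eq:formal}
\varphi_\pi(\delta_{I_1}X_1,\dots,\delta_{I_n}X_n)
=\sum_{\ui\in I_1\times\dots\times I_n}\varphi_{\pi\curlywedge\kappa(\ui)}(\uX),
\end{equation}
and linear combinations of the $\varphi_\pi$ are extended to them term by term.

\begin{definition}\label{def:cum}
\emph{Cumulants} for $\cS$ are multilinear maps
$K_\pi=\varphi_\pi+\sum_{\sigma<\pi}c(\sigma,\pi)\varphi_\sigma$, with constants
$c(\sigma,\pi)\in\C$, which satisfy \eqref{E} for all $\pi\in\OP_n$ and $n,N\in\N$.
\end{definition}

\section{Cumulants for spreadability systems}\label{sec:cum}

\subsection{Cumulants as a logarithm}
Fix $n$. For $A\subseteq[n]$ let $\cR_A$ be the vector space with basis $\OP_A$,
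and put $\cR=\bigoplus_{A\subseteq[n]}\cR_A$. The product of $\pi\in\OP_A$ and
$\rho\in\OP_B$ is their concatenation if $A\cap B=\emptyset$, and zero otherwise.
This makes $\cR$ an associative algebra whose unit is the empty sequence. For
$u\in\cR$ let $u_A$ be its component in $\cR_A$, and put
\[
u_\pi=u_{P_1}\cdots u_{P_p}\quad\text{for }\pi=(P_1,\dots,P_p),
\qquad
u_{\subseteq E}=\sum_{A\subseteq E}u_A\quad\text{for }E\subseteq[n].
\]
The truncation $u\mapsto u_{\subseteq E}$ is a unital algebra endomorphism, because
$A\cup B\subseteq E$ if and only if $A\subseteq E$ and $B\subseteq E$. If
$u_1,\dots,u_s$ have no constant term, then
\begin{equation}\label{eq:expand}
(u_1\cdots u_s)_P=\sum_{(T_1,\dots,T_s)\in\OP_P}(u_1)_{T_1}\cdots(u_s)_{T_s}.
\end{equation}
In particular such products vanish for $s>n$. So the series $\exp$, $\log$ and $H$
are finite sums in $\cR$, and they commute with unital homomorphisms.

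\begin{definition}
Let $\bfm=1+\sum_{\emptyset\ne A\subseteq[n]}(A)$ be the sum of the unit and all
one-block partitions, so that $\bfm_\pi=\pi$, and let $\bfk=\log\bfm$.
\end{definition}

\begin{lemma}\label{lem:bases}
For $\pi\in\OP_n$ we have
\begin{equation}\label{eq:bases}
\bfk_\pi=\sum_{\sigma\le\pi}\tilde\mu(\sigma,\pi)\,\bfm_\sigma,
\qquad
\bfm_\pi=\sum_{\sigma\le\pi}\tilde\zeta(\sigma,\pi)\,\bfk_\sigma .
\end{equation}
In particular $(\bfk_\pi)_{\pi\in\OP_n}$ is a basis of $\cR_{[n]}$.
\end{lemma}

\begin{proof}
For $P\neq\emptyset$, expanding $\bfk=\log\bfm$ and $\bfm=e^{\bfk}$ by
\eqref{eq:expand} gives
\[
\bfk_P=\sum_{\sigma\in\OP_P}\frac{(-1)^{|\sigma|-1}}{|\sigma|}\,\bfm_\sigma,
\qquad
\bfm_P=\sum_{\sigma\in\OP_P}\frac1{|\sigma|!}\,\bfk_\sigma .
\]
Multiply these identities over the blocks $P$ of $\pi$, in their order.
\end{proof}

\subsection{Sums of copies}
Given $I_1,\dots,I_n\subseteq[N]$, put $E_i=\{l\in[n]:i\in I_l\}$. Motivated by
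\eqref{eq:formal}, define a linear map $D\colon\cR\to\cR$ by $D1=1$ and
\[
D\pi=\sum_{\ui\in\prod_{l\in A}I_l}\pi\curlywedge\kappa(\ui),
\qquad\pi\in\OP_A,\quad A\neq\emptyset.
\]

\begin{lemma}\label{lem:key}
The map $D$ is an algebra endomorphism and preserves each $\cR_A$, so that
$D(u_\pi)=(Du)_\pi$. It satisfies \eqref{eq:key}.
\end{lemma}

\begin{proof}
Clearly $D\cR_A\subseteq\cR_A$. Let $\pi\in\OP_A$ and $\rho\in\OP_B$. If $A$ meets
$B$, then $D(\pi\rho)=0=(D\pi)(D\rho)$. Otherwise a labelling $\ui$ of $A\cup B$ is
a pair of labellings of $A$ and of $B$. Since $\curlywedge$ splits each block
separately, again $D(\pi\rho)=(D\pi)(D\rho)$.

The product $\bfm_{\subseteq E_1}\cdots\bfm_{\subseteq E_N}$ is the sum of
$\bfm_{S_1}\cdots\bfm_{S_N}$ over all pairwise disjoint, possibly empty sets
$S_i\subseteq E_i$. Such a family is the same as a set $A=\bigcup_iS_i$ together
with a labelling $\ui\in\prod_{l\in A}I_l$ whose level sets are the $S_i$. The
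corresponding term is $\kappa(\ui)=\bfm_A\curlywedge\kappa(\ui)$, so the sum is
$D\bfm$. Finally $D\bfk=\log D\bfm$ and
$\bfm_{\subseteq E}=\exp\bfk_{\subseteq E}$, which gives the second half of
\eqref{eq:key}.
\end{proof}

\subsection{Construction and uniqueness of cumulants}
Given $\uX\in\cA^n$, let $\Phi\colon\cR_{[n]}\to\cB$ be the linear map with
$\Phi(\pi)=\varphi_\pi(\uX)$, and set
\[
K_\pi(\uX):=\Phi(\bfk_\pi).
\]
By \eqref{eq:formal} and linearity,
\begin{equation}\label{eq:dict}
\varphi_\pi(\delta_{I_1}X_1,\dots,\delta_{I_n}X_n)=\Phi(D\bfm_\pi),
\qquad
K_\pi(\delta_{I_1}X_1,\dots,\delta_{I_n}X_n)=\Phi(D\bfk_\pi).
\end{equation}

\begin{theorem}\label{thm:cum}
Let $\pi=(P_1,\dots,P_p)\in\OP_n$ and $N_1,\dots,N_p\in\N$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=1cm]
\item $K_\pi=\sum_{\sigma\le\pi}\tilde\mu(\sigma,\pi)\varphi_\sigma$ and
$\varphi_\pi=\sum_{\sigma\le\pi}\tilde\zeta(\sigma,\pi)K_\sigma$.
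\item $\varphi_\pi(N_{\pi(1)}.X_1,\dots,N_{\pi(n)}.X_n)$ is a polynomial in
$N_1,\dots,N_p$. It is divisible by $N_1\cdots N_p$, and the coefficient of this
monomial is $K_\pi(\uX)$.
\item $K_\pi(N_{\pi(1)}.X_1,\dots,N_{\pi(n)}.X_n)=N_1\cdots N_p\,K_\pi(\uX)$.
\item The maps $K_\pi$ are the unique cumulants in the sense of
Definition~\ref{def:cum}.
\end{enumerate}
\end{theorem}

Part (ii) shows that $K_\pi$ is the functional constructed in \cite{HL}.

\begin{proof}
Part (i) is the image of \eqref{eq:bases} under $\Phi$.

Next take $I_l=[N_{\pi(l)}]$. On $\cR_{P_j}$ the map $D$ depends only on the sets
$I_l$ with $l\in P_j$, so we may compute it there as if all $I_l$ were equal to
$[N_j]$. In that case $E_1=\dots=E_{N_j}=[n]$, and \eqref{eq:key} gives
\[
D\bfm_{P_j}=(e^{N_j\bfk})_{P_j}=N_j\bfk_{P_j}+\tfrac12N_j^2(\bfk^2)_{P_j}+\cdots,
\qquad
D\bfk_{P_j}=N_j\bfk_{P_j}.
\]
Multiplying over $j$ and using \eqref{eq:dict} proves (ii) and (iii).

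By (i) and (iii) the $K_\pi$ are cumulants. For uniqueness we argue as in
\cite{HL}. If $(K'_\pi)$ are cumulants, then inverting their unitriangular
definition gives $\varphi_\pi=K'_\pi+\sum_{\sigma<\pi}c'(\sigma,\pi)K'_\sigma$, also
on the arguments $N.X_l$. Since $\sigma<\pi$ implies $|\sigma|>|\pi|$, property
\eqref{E} forces $K'_\pi(\uX)$ to be the coefficient of $N^{|\pi|}$ in
$\varphi_\pi(N.X_1,\dots,N.X_n)$.
\end{proof}

\section{Mixed cumulants and independent random variables}\label{sec:mixed}

\subsection{The expansion of mixed cumulants}

\begin{definition}\label{def:g}
For $\tau,\eta\in\OP_n$ and $\pi=(P_1,\dots,P_p)\in\OP_n$ put
\[
g(\tau,\eta,\pi)=
\begin{cases}
\prod_{j=1}^p h\bigl(v(\tau|_{P_j},\eta)\bigr)
  &\text{if $\tau\le\pi$ and $\bar\tau\le\bar\eta$,}\\
0&\text{otherwise,}
\end{cases}
\]
where $h$ is defined by \eqref{eq:H} with $N=|\eta|$.
\end{definition}

\begin{theorem}\label{thm:main}
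Let $\cS$ be a spreadability system for $(\cA,\varphi)$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=1cm]
\item For all $\uX\in\cA^n$, $\ui\in\N^n$ and $\pi\in\OP_n$,
\[
K_\pi(X_1^{(i_1)},\dots,X_n^{(i_n)})
=\sum_{\tau\le\pi}g(\tau,\kappa(\ui),\pi)\,K_\tau(\uX).
\]
\item Subalgebras $(\cA_i)_{i\in I}$ are $\cS$-independent if and only if
\eqref{eq:main} holds for all $n$, all $\ui\in I^n$, all $X_l\in\cA_{i_l}$ and all
$\pi\in\OP_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\eta=\kappa(\ui)=(E_1,\dots,E_N)$. Only the kernel of $\ui$ matters, so we
take $I_l=\{\eta(l)\}$. Then $D\pi=\pi\curlywedge\eta$, and the sets $E_i$ of
Lemma~\ref{lem:key} are the blocks of $\eta$. By \eqref{eq:key} and
\eqref{eq:expand}, for $P\ne\emptyset$,
\begin{equation}\label{eq:block}
D\bfk_P=\sum_{v=v_1\cdots v_s}h(v)
\sum_{\substack{(T_1,\dots,T_s)\in\OP_P\\ T_1\subseteq E_{v_1},\ \dots,\ T_s\subseteq E_{v_s}}}
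\bfk_{T_1}\cdots\bfk_{T_s}.
\end{equation}
A partition $\tau\in\OP_P$ occurs here if and only if each of its blocks lies in a
block of $\eta$. Since the $E_i$ are disjoint, it then occurs exactly once, namely
for $v=v(\tau,\eta)$. Multiplying over the blocks $P$ of $\pi$ gives
\begin{equation}\label{eq:Dk}
D\bfk_\pi=\sum_{\tau\le\pi}g(\tau,\eta,\pi)\,\bfk_\tau ,
\end{equation}
and (i) follows by applying $\Phi$.

For fixed $\ui$ and $\uX$, the definition of independence says that the linear maps
$\Phi$ and $\Phi\circ D$ agree on the basis $(\bfm_\pi)$ of $\cR_{[n]}$. By
\eqref{eq:Dk}, equation \eqref{eq:main} says that they agree on the basis
$(\bfk_\pi)$. This proves (ii).
\end{proof}

\subsection{Evaluation of the coefficients}
It remains to prove \eqref{eq:goldberg}. The count is the same for any power series
in place of $e^z$.

\begin{prop}\label{prop:cut}
Let $f(z)=1+\sum_{d\ge1}c_dz^d$ and
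$Q_q(x)=\sum_{k=1}^qx^{k-1}\,[z^q](f(z)-1)^k$. If the nonempty word
$v=v_1\cdots v_s$ has level runs of lengths $q_1,\dots,q_r$, then the coefficient
of $a_{v_1}\cdots a_{v_s}$ in $\log\bigl(f(a_1)\cdots f(a_N)\bigr)$ is
\[
\int_{-1}^0x^{\des v}(1+x)^{\asc v}\,Q_{q_1}(x)\cdots Q_{q_r}(x)\,dx .
\]
In particular \eqref{eq:goldberg} holds.
\end{prop}

\begin{proof}
Put $Y=f(a_1)\cdots f(a_N)-1$. Since $\int_{-1}^0x^{k-1}dx=(-1)^{k-1}/k$, we have
coefficientwise
\[
\log(1+Y)=\int_{-1}^0\sum_{k\ge1}x^{k-1}Y^k\,dx .
\]
Only nonempty weakly increasing words occur in $Y$. The coefficient of such a word
is the product of the $c_d$ over the lengths $d$ of its level runs. Hence the
coefficient of $v$ in the integrand is a sum over the ways of cutting $v$ into
weakly increasing pieces. Each cut has weight $x$, and each fragment of length $d$
of a level run of $v$ has weight $c_d$.

The choices are independent of each other. A descent must be cut, and contributes
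$x$. An ascent may be cut or not, which does not affect the fragments, and
contributes $1+x$. A level run of length $q$ may be cut arbitrarily, and
contributes
\[
\sum_{k\ge1}\ \sum_{\substack{d_1+\dots+d_k=q\\ d_1,\dots,d_k\ge1}}
x^{k-1}c_{d_1}\cdots c_{d_k}=Q_q(x).
\]
This proves the formula. Finally, $q!\,[z^q](e^z-1)^k=k!\,S(q,k)$ is the number of
surjections $[q]\to[k]$, so $Q_q=G_q/q!$ for $f(z)=e^z$.
\end{proof}

In \cite{HL} the \emph{Weisner} and \emph{Goldberg coefficients} are introduced as
the sums
\[
w(\tau,\eta,\pi)=\sum_{\sigma\le\pi,\ \sigma\curlywedge\eta=\tau}\tilde\mu(\sigma,\pi)
\qquad\text{and}\qquad
\sum_{\sigma\ge\tau}\tilde\zeta(\tau,\sigma)\,w(\sigma,\eta,\pi).
\]
Their evaluation needs no further summation.

\begin{corollary}
The second sum equals $g(\tau,\eta,\pi)$. The first is obtained from
Definition~\ref{def:g} by replacing $h(v)$, for a word $v$ of length $s$, with
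\begin{equation}\label{eq:weisner}
\int_{-1}^0x^{s-1-\asc v}(1+x)^{\asc v}\,dx
=\frac{(-1)^{s-1-\asc v}}{s\binom{s-1}{\asc v}} .
\end{equation}
Theorem~\ref{thm:main} remains true with $w(\tau,\kappa(\ui),\pi)\varphi_\tau$ in
place of $g(\tau,\kappa(\ui),\pi)K_\tau$.
\end{corollary}

\begin{proof}
Let $D$ be as in the proof of Theorem~\ref{thm:main}. By \eqref{eq:bases}, the two
sums are the coordinates of $D\bfk_\pi$ in the bases $(\bfm_\tau)$ and
$(\bfk_\tau)$ respectively. With \eqref{eq:Dk} this gives the first and the last
assertion. By \eqref{eq:key} we also have
$D\bfk=\log\bigl((1+y_1)\cdots(1+y_N)\bigr)$ with $y_i=\bfm_{\subseteq E_i}-1$. So
\eqref{eq:block} holds with $\bfm_{T_j}$ in place of $\bfk_{T_j}$, and with $h(v)$
replaced by the coefficient in Proposition~\ref{prop:cut} for $f(z)=1+z$. Here
$Q_q(x)=x^{q-1}$ and $r=\des v+\asc v+1$, which gives the beta integral
\eqref{eq:weisner}. Now multiply over the blocks of $\pi$.
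\end{proof}

\begin{example}
Let $\eta=(\{1,2\},\{3\})$, and omit the braces in subscripts. Substitute
$a=\bfk_1+\bfk_2+\bfk_{12}$ and $b=\bfk_3$ into
$H(a,b)=a+b+\frac12[a,b]+\frac1{12}[a,[a,b]]+\frac1{12}[b,[b,a]]+\cdots$. This gives
\[
D\bfk_{123}=\tfrac12[\bfk_{12},\bfk_3]
+\tfrac1{12}[\bfk_1,[\bfk_2,\bfk_3]]+\tfrac1{12}[\bfk_2,[\bfk_1,\bfk_3]] .
\]
Expanding the brackets and applying $\Phi$ yields the eight-term formula for
$K_{\hat1_3}(X^{(1)},Y^{(1)},Z^{(2)})$ in \cite[Section~5.3]{HL}.
\end{example}

\begin{remark}
The rule \eqref{V} is the commutative case of \eqref{eq:key}. In an exchangeability
system $\varphi_\pi$ does not depend on the order of the blocks, so $\Phi$ may be
computed in the commutative quotient of $\cR$. There
$D\bfk=\bfk_{\subseteq E_1}+\dots+\bfk_{\subseteq E_N}$. Hence
$K_\pi(X_1^{(i_1)},\dots,X_n^{(i_n)})=0$ as soon as some block of $\pi$ meets two
blocks of $\kappa(\ui)$.
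\end{remark}

\section{The Campbell-Baker-Hausdorff series as a sum of cumulants}\label{sec:cbh}

Let $\cA=\cB$ be unital and let $\varphi$ be the identity. In the \emph{unshuffle
system} of \cite{HL}, $\cU$ is the infinite tensor power of $\cA$, the copy
$X^{(i)}$ is $X$ placed in the $i$th factor, and $\tilde\varphi$ multiplies the
tensor factors from left to right. Thus $\varphi_\pi(\uX)=X_{P_1}\cdots X_{P_p}$,
where $X_P$ is the product of the $X_l$, $l\in P$, in increasing order of $l$.

\begin{theorem}\label{thm:cbh}
In the unshuffle system, the component of $H(a_1,\dots,a_N)$ of multidegree
$\underline p=(p_1,\dots,p_N)\ne0$ is
\[
H_{\underline p}(a_1,\dots,a_N)=\frac1{p_1!\cdots p_N!}\,
K_{\hat1_n}(\underbrace{a_1,\dots,a_1}_{p_1},\dots,\underbrace{a_N,\dots,a_N}_{p_N}),
\qquad n=p_1+\dots+p_N .
\]
\end{theorem}

\begin{proof}
Let $\uX$ be the displayed tuple, and adjoin to $\cA$ central variables
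$z_1,\dots,z_n$ of square zero. The rule
$\Psi(\pi)=X_{P_1}\cdots X_{P_p}\prod_{l\in A}z_l$, for $\pi\in\OP_A$, defines a
unital homomorphism on $\cR$, and $K_{\hat1_n}(\uX)$ is the coefficient of
$z_1\cdots z_n$ in $\Psi\bfk$. Let $t_i$ be the sum of the $p_i$ variables $z_l$
belonging to the $i$th group of arguments. Then
\[
\Psi\bfm=(1+z_1X_1)\cdots(1+z_nX_n)=e^{z_1X_1}\cdots e^{z_nX_n}
=e^{t_1a_1}\cdots e^{t_Na_N},
\]
so $\Psi\bfk=\sum_{\underline q}t_1^{q_1}\cdots t_N^{q_N}H_{\underline q}(a_1,\dots,a_N)$.
The coefficient of $z_1\cdots z_n$ in $t_1^{q_1}\cdots t_N^{q_N}$ is
$p_1!\cdots p_N!$ if $\underline q=\underline p$, and zero otherwise.
\end{proof}

\section{Open problems}
Theorem~\ref{thm:main} and Proposition~\ref{prop:cut} settle the first problem in
\cite[Section~8]{HL}. The other three are not addressed here. They concern the
M\"obius function of monotone partitions, $V$-monotone cumulants, and multifaced
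spreadability systems.

\appendix
\section{Ordered set partitions and words}\label{app}

\subsection{Ordered set partitions}
Let $[n]=\{1,\dots,n\}$. For a finite set $A$, the set $\OP_A$ consists of all
sequences $\pi=(P_1,\dots,P_p)$ of pairwise disjoint nonempty \emph{blocks} with
union $A$. We write $\OP_n=\OP_{[n]}$, $\hat1_n=([n])$, $|\pi|=p$, and $\pi(l)=j$
for $l\in P_j$.
\begin{enumerate}[label=\rm(\roman*),leftmargin=1cm]
\item The \emph{kernel} $\kappa(\ui)\in\OP_A$ of a labelling $\ui\in\N^A$ lists its
nonempty level sets by increasing label.
\item The \emph{restriction} $\eta|_P$ is obtained by intersecting the blocks of
$\eta$ with $P$ and discarding empty sets. The \emph{quasi-meet}
$\pi\curlywedge\eta$ is the concatenation $\eta|_{P_1}\cdots\eta|_{P_p}$.
\item We write $\sigma\le\pi$ if $\sigma$ is a concatenation
$\sigma_1\cdots\sigma_p$ with $\sigma_j\in\OP_{P_j}$. Then
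$\sigma_j=\sigma|_{P_j}$, and we put
\[
\tilde\mu(\sigma,\pi)=\prod_{j=1}^p\frac{(-1)^{|\sigma_j|-1}}{|\sigma_j|},
\qquad
\tilde\zeta(\sigma,\pi)=\prod_{j=1}^p\frac1{|\sigma_j|!}.
\]
\end{enumerate}

\subsection{Words}
For a word $v=v_1\cdots v_s$ over $\N$, let $\des v$ be the number of
\emph{descents} $v_j>v_{j+1}$, and let $\asc v$ be the number of \emph{ascents}
$v_j<v_{j+1}$. The \emph{level runs} of $v$ are its maximal segments of equal
letters.

We write $\bar\tau\le\bar\eta$ if every block of $\tau=(T_1,\dots,T_s)$ lies in a
block of $\eta=(E_1,\dots,E_N)$. In that case $v(\tau,\eta)$ denotes the word
$v_1\cdots v_s$ determined by $T_j\subseteq E_{v_j}$.

\end{document}
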